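\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{fact}{Fact}
\numberwithin{equation}{section}

\begin{document}
\title{The nonlinearities for which the BCN conjecture\\ holds in the hyperbolic plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine all the functions $f$ of class $C^1$ for which the Berestycki--Caffarelli--Nirenberg conjecture on overdetermined problems is true in $\h^2$. It is true if and only if every bounded positive entire solution of $\Delta u+f(u)=0$ is constant, and we translate this into a condition on the sign of $f$ and on its behaviour at $0$. For smooth $f$, the analogous condition characterizes the rigidity of exterior domains in $\h^n$ for every $n$.

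The symmetry results hold for locally Lipschitz $f$. They rely on a maximum principle near the ideal boundary which requires no monotonicity of $f$ on any interval.
\end{abstract}

\section{Introduction}

A solution of an elliptic equation seldom has constant Dirichlet and Neumann data together, and a domain where this happens is expected to be very symmetric. The model overdetermined problem is
\begin{equation}\label{oep}
\begin{cases}
\Delta u+f(u)=0&\text{in }\Omega,\\
u>0\text{ and $u$ is bounded}&\text{in }\Omega,\\
u=0,\quad \partial_\nu u=\alpha&\text{on }\partial\Omega,
\end{cases}
\end{equation}
where $\nu$ is the outward unit normal and $\alpha$ is a constant. When it has a solution, $\Omega$ is called \emph{$f$-extremal}.

In $\R^n$, the bounded $f$-extremal domains are balls, by the work of Serrin \cite{Se,PS}. Berestycki, Caffarelli and Nirenberg \cite{BCN} conjectured that balls, halfspaces, cylinders and their complements are the only examples with connected complement. Reichel \cite{Re} treated exterior domains under a monotonicity assumption on $f$, and Ros, Ruiz and Sicbaldi \cite{RRS1} treated planar domains with unbounded boundary when $\alpha\ne0$. Counterexamples were found in \cite{Si,RRS2}.

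We consider \eqref{oep} in the hyperbolic space $\h^n$, $n\ge2$. Throughout, $f:[0,\infty)\to\R$ is locally Lipschitz, $\Omega$ is a connected open set with nonempty $C^2$ boundary, and $u\in C^2(\overline\Omega)$. For a given $f$, the question in the plane is the following.

\medskip
\textbf{BCN conjecture in $\h^2$.} If $\Omega\subset\h^2$ is $f$-extremal and $\h^2\setminus\overline\Omega$ is connected, then $\partial\Omega$ is a circle, a horocycle or an equidistant curve (possibly a geodesic).
\medskip

Espinar and Mao \cite{EM} proved it when $f(t)\ge\lambda t$ with $\lambda>1/4$. Espinar, Farina and Mazet \cite{EFM} proved it when $f$ is non-increasing and $u$ tends uniformly to a constant $C$ far from $\partial\Omega$. (In \cite{DSZ} their theorem is quoted with $C>0$ and monotonicity on an interval $(C-\eps,C)$ only.) On the other hand, Dai, Sicbaldi and Zhang \cite{DSZ} disproved it for $f(t)=t^p-t$, by constructing non-round exterior domains in dimensions $2$, $3$ and $4$.

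Our aim is to decide the conjecture for every $f$ of class $C^1$. The answer involves two hypotheses:
\begin{align}
&\text{there is $C\in[0,\infty]$ such that $f>0$ on $(0,C)$ and $f<0$ on $(C,\infty)$;}\tag{S}\label{S}\\
&\text{if $C>0$, no positive solution of $Y''+(n-1)Y'+f(Y)=0$ tends to $0$ at $+\infty$.}\tag{T}\label{T}
\end{align}
In \eqref{T}, solutions on any half-line are allowed. For $f\in C^1$ and $C>0$, this hypothesis holds if $f(0)>0$ or $f'(0)>(n-1)^2/4$. If $f'$ is H\"older continuous at $0$, it holds in no other case.

The main result is Theorem~\ref{th:main}: \emph{for $f\in C^1([0,\infty))$, the BCN conjecture in $\h^2$ is true if and only if \eqref{S} and \eqref{T} hold, and this happens if and only if all bounded positive solutions of $\Delta u+f(u)=0$ in the whole plane are constant.} Nothing is assumed about $u$ at infinity. For instance, for $f(t)=\lambda(t-t^3)$ or $f(t)=\lambda t$ with $\lambda>0$, the conjecture is true exactly when $\lambda>1/4$.

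In $\h^n$, for $f\in C^k$ with $k\ge n/2$, we show that \eqref{S} and \eqref{T} hold exactly when all $f$-extremal domains with compact boundary are round (Theorem~\ref{th:n}). Our symmetry theorems only need $f$ to be locally Lipschitz. They replace the monotonicity of $f$ in \cite{EFM} by the conditions that $u\le C$ and that $f\ge0$ on some interval $[C-\delta,C]$. We do not prove the necessity of \eqref{S} and \eqref{T} for merely Lipschitz $f$.

The reflection and sliding schemes are those of \cite{EFM}, which go back to \cite{Se,dCL}; see also \cite{BM}. The new ingredients are the maximum principle that makes them work without monotonicity, and a construction of counterexamples that applies to every remaining nonlinearity. The threshold $(n-1)^2/4$ is known from the work of Matano, Punzo and Tesei \cite{MPT} on KPP equations.

Section~\ref{sec:pre} collects notation and standard tools. Section~\ref{sec:ext} contains the maximum principle and its application to exterior domains, and Section~\ref{sec:inv} treats domains asymptotic to a hemisphere. In Section~\ref{sec:lim} we obtain the limit of $u$ at infinity from \eqref{S} and \eqref{T}. The counterexamples are built in Section~\ref{sec:flex}, and we conclude in $\h^2$ in Section~\ref{sec:2}.

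\section{Preliminaries}\label{sec:pre}

We write $m=n-1$. The letters $c$ and $K$ denote positive constants that may change from line to line. An \emph{entire solution} is a solution of $\Delta u+f(u)=0$ in all of $\h^n$.

\subsection{The ideal boundary}

Let $\overline{\h^n}=\h^n\cup\partial_\infty\h^n$ be the usual compactification, and let $\partial_\infty A$ be the set of ideal points in the closure of $A\subset\h^n$. We put
$$\Sigma=\partial\Omega,\qquad \Omega^c=\h^n\setminus\Omega,\qquad \cO=\partial_\infty\Omega\setminus\partial_\infty\Sigma .$$
Thus $\Omega\cup\cO$ is open in $\overline{\h^n}$. A solution of \eqref{oep} is always extended by $0$ to $\h^n$.

Hyperplanes are totally geodesic. Given a geodesic $\gamma$, we denote by $P(t)$ the hyperplane orthogonal to $\gamma$ at $\gamma(t)$, by $\cR_t$ the reflection through $P(t)$, and by $P^-(t)$ the open side of $P(t)$ that faces $\gamma(-\infty)$.

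\subsection{Some standard tools}

Let $u$ solve \eqref{oep}, and let $\cR$ be the reflection through a hyperplane $P$.

\smallskip
(P1) The difference of two bounded solutions of the equation solves a linear equation with a bounded coefficient. So the strong maximum principle and Hopf's lemma apply to it, as does the maximum principle in subsets of small volume of a fixed ball \cite{BN}.

(P2) An isometry $\sigma$ that preserves $\Omega$ preserves $u$. Indeed $u-u\circ\sigma$ has zero Cauchy data on $\Sigma$, and unique continuation applies.

(P3) Let $P^-$ be a side of $P$ and $p\in\Sigma\cap\cR(\Sigma)\cap\overline{P^-}$. We call $p$ a \emph{contact point} if $p\notin P$, or if $p\in P$ and $\Sigma$ is orthogonal to $P$ at $p$. If $u\circ\cR\le u$ in $P^-$ near a contact point, then equality holds near that point. This follows from Hopf's lemma in the first case and from Serrin's corner lemma in the second; see \cite{Se}, \cite[Section 8.3]{PS} for Lipschitz $f$, and \cite{KP,EM} for $\h^n$. The moving plane argument of these references shows that bounded $f$-extremal domains of $\h^n$ are balls.

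(P4) If $u=u\circ\cR$ on a component $W$ of $\Omega\setminus P$, then $\Omega\subset\overline W\cup\cR(\overline W)$ and $\cR(\Omega)=\Omega$. Indeed $\cR(W)$ is then also a component of $\Omega\setminus P$, so $\Omega\cap(\overline W\cup\cR(\overline W))$ is open and closed in $\Omega$.

\smallskip
The next lemma is a case of the Omori--Yau principle.

\begin{lemma}\label{lem:OY}
If $u$ solves \eqref{oep} or is a bounded positive entire solution, then $f(\sup u)\ge0$. If $u$ is a bounded positive entire solution, then also $f(\inf u)\le0$.
\end{lemma}

\begin{proof}
For small $\eps>0$ take $p_0$ with $u(p_0)>\sup u-\eps$. At a maximum point of $u-\eps\log\cosh d(p_0,\cdot)$ we have $u>\sup u-\eps$ and $-f(u)=\Delta u\le n\eps$. Let $\eps\to0$. The infimum is treated in the same way.
\end{proof}

\subsection{The halfspace model}

We use coordinates $(x,y)\in\R^m\times(0,\infty)$, and write $D$ and $\Delta_0$ for the Euclidean gradient and Laplacian. Then $\Delta=y^2\Delta_0-(n-2)y\partial_y$, so
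\begin{equation}\label{conj}
\Delta(-\log y)=m,\qquad \Delta(y^mq)=y^{m+2}\Big(\Delta_0q+\frac ny\,\partial_yq\Big).
\end{equation}
Let $Q_r(x_0)=\{|x-x_0|\le2r,\ 0<y\le r\}$ and $Q_r=Q_r(0)$. The \emph{top} of this box is the part where $y=r$, and its \emph{side} is the part where $|x-x_0|=2r$.

\begin{lemma}\label{lem:box}
Let $\cL=\Delta_0+\frac ay\partial_y$, where $a\ge n$ is a bounded function. If $S\ge0$ and $\cL S\le0$ in $Q_r(x_0)$, and $S\ge\tau\ge0$ on the top, then $S\ge\tau/4$ in $Q_{r/4}(x_0)$.
\end{lemma}

\begin{proof}
We may take $r=1$ and $x_0=0$. The function $B=(1+y^2-|x|^2)/2$ satisfies $\cL B>0$, is at most $1$ on the top, and is negative on the side. Also $\cL\log y>0$. So $S-\tau B-\eps\log y$ is a supersolution, is non-negative on the top and on the side, and tends to $+\infty$ as $y\to0$. Hence it is non-negative. Letting $\eps\to0$ gives $S\ge\tau B$, and $B\ge3/8$ in $Q_{1/4}$.
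\end{proof}

\section{Symmetry of exterior domains}\label{sec:ext}

In this section and the next, $u$ is a solution of \eqref{oep} that satisfies the following hypothesis:
\begin{equation}\tag{A}\label{A}
\begin{gathered}
\text{if $\cO\ne\emptyset$, there are $0<\delta<C<\infty$ such that $u\le C$,}\\
\text{$u\to C$ at each point of $\cO$, and $f\ge0$ on $[C-\delta,C]$.}
\end{gathered}
\end{equation}
In both sections $\cO$ is nonempty. Passing to the limit in the equation on unit balls that tend to a point of $\cO$, we get $f(C)=0$. Then $u<C$ by the strong maximum principle.

\subsection{A change of unknown}

Put $v=C-u$ and $g(t)=f(C-\min\{t,\delta\})$. The function $g$ is $L$-Lipschitz for some $L$, it satisfies $0\le g(t)\le Lt$, and $\Delta v=g(v)$ where $v\le\delta$.

The solution of $\Pi'=m+g/\Pi$ with $\Pi(0)=\eps>0$ satisfies $\Pi\ge mt$, and so $m\le\Pi'\le m+L/m$. Letting $\eps\to0$ along a subsequence, we obtain a solution $\Pi$ on $(0,\infty)$ with $mt\le\Pi(t)\le(m+L/m)t$. Define
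$$H(t)=\exp\int_1^t\frac{m}{\Pi},\qquad A(H(t))=H'(t)g(t).$$
Then $H$ is an increasing $C^2$ diffeomorphism of $(0,\infty)$ and $H''=-H'g/\Pi^2$. We have $0\le A(s)\le Ls$ and $A'\circ H=g'-g^2/\Pi^2$ almost everywhere, so $A$ is globally Lipschitz. Where $v\le\delta$, the function $h=H(v)$ solves
\begin{equation}\label{eq:h}
\Delta h=-A(h)\,\cE[h],\qquad \cE[h]:=\frac{|\nabla h|^2}{m^2h^2}-1 .
\end{equation}
The quantity $\cE[h]$ vanishes for $h=y^m$, and plays the role of Modica's discrepancy \cite{Mo}. We control it by a decay of oscillation in the style of Krylov's boundary estimate \cite{Kr}.

\begin{lemma}\label{lem:E}
$\cE[h]$ tends to $0$ at each point of $\cO$.
\end{lemma}

\begin{proof}
Place the point at the origin of the halfspace model. After a dilation, $Q_{32}\subset\Omega$, $v\le\delta$ in $Q_{32}$, and $v\to0$ uniformly there as $y\to0$. The Harnack inequality and the gradient estimate for $\Delta v=(g(v)/v)v$ give $|\nabla v|\le Kv$ in $Q_{16}$, and hence $|\nabla h|\le Kh$.

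Write $h=y^mq$ and $b=A(h)/(m^2h)\in[0,L]$. By \eqref{conj} and \eqref{eq:h},
$$\cL q:=\Delta_0q+\frac{n+2mb}{y}\,\partial_yq=-b\,\frac{|Dq|^2}{q}.$$
Therefore, in $Q_{16}$,
\begin{equation}\label{eq:q}
\cL q\le0,\qquad \cL(q^{L+1})\ge0,\qquad \Delta_0q+\mathbf b\cdot Dq=0\ \text{ with }|\mathbf b|\le K/y .
\end{equation}

\begin{fact}
$c\le q\le K$ in $Q_4$.
\end{fact}

The lower bound follows from Lemma~\ref{lem:box}. For the upper bound, consider the harmonic function
$$G(x,y)=\int_{|z|>16}\Big(\frac{y}{|x-z|^2+y^2}\Big)^m dz .$$
Each integrand is $y^m$ composed with an isometry, so $|\nabla G|\le mG$. Moreover $G\ge c$ on the top and the side of $Q_{16}$, and $G\le Ky^m$ in $Q_4$.

For $\eps>0$, the ratio $h/(G+\eps)$ tends to $0$ with $y$, so it has a maximum $\tau$ in $Q_{16}$. At an interior maximum point, $|\nabla\log h|=|\nabla\log(G+\eps)|<m$. By \eqref{eq:h}, $h-\tau(G+\eps)$ is then subharmonic near that point, so it vanishes near that point. By connectedness, the maximum is always attained on the top or on the side. Hence $\tau\le K$ independently of $\eps$, and $h\le KG$. This proves the fact.

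Now let $|x_0|\le1$ and $r\le1$, and let $q_-$ and $q_+$ be the infimum and the supremum of $q$ in $Q_{2r}(x_0)$. One of the functions $q-q_-$ and $q_+-q$ is at least $(q_+-q_-)/2$ at $(x_0,r)$. By the Harnack inequality for the last equation in \eqref{eq:q}, the same function is at least $c(q_+-q_-)$ on the top of $Q_r(x_0)$. We apply Lemma~\ref{lem:box} to $q-q_-$ in the first case. In the second we apply it to $q_+^{L+1}-q^{L+1}$, which is comparable to $q_+-q$ by the fact. In both cases
$$\operatorname{osc}_{Q_{r/4}(x_0)}q\le(1-c)\operatorname{osc}_{Q_{2r}(x_0)}q .$$
By iteration, $\operatorname{osc}_{Q_{2r}(x_0)}q\le Kr^\beta$ for some $\beta>0$. The interior gradient estimate gives $y|Dq|\le Ky^\beta$ for $|x|\le1$, $y\le1$. Since $q\ge c$, we obtain $|\cE[h]|\le Ky^\beta$ there.
\end{proof}

\subsection{A maximum principle near the ideal boundary}

\begin{lemma}\label{lem:mp}
Each compact set $F\subset\cO$ has a neighbourhood $N\subset\Omega\cup\cO$ in $\overline{\h^n}$ with the following property. Let $D\subset N\cap\h^n$ be open, and let $\tilde u\in C^2(D)\cap C(\overline D)$ satisfy
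$$\Delta\tilde u+f(\tilde u)=0\ \text{ and }\ u<\tilde u<C\ \text{ in }D,\qquad \tilde u=u\ \text{ on }\partial D .$$
Then $D$ is empty. Here $\overline D$ and $\partial D$ are taken in $\h^n$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:E}, we can choose a compact neighbourhood $N$ on which $v\le\delta$ and $|\cE[h]|\le\eps_0$, with $\eps_0$ as small as we wish. Assume $D\ne\emptyset$. The function $\tilde h=H(C-\tilde u)$ solves \eqref{eq:h}, and $0<\tilde h<h$ in $D$.

The quotient $(h-\tilde h)/\sqrt h$ vanishes on $\partial D$ and is at most $\sqrt h$, which tends to $0$ at $\partial_\infty D$. So it has a positive maximum $\tau$ at some $p\in D$. With $\Theta(s)=s-\tau\sqrt s$, we have $\tilde h\ge\Theta(h)$ with equality at $p$. At $p$, we have $\nabla\tilde h=\Theta'(h)\nabla h$ and $h\Theta'(h)>\Theta(h)>0$, so $\cE[\tilde h]\ge\cE[h]$. Since $A\ge0$, at this point
$$-A(\tilde h)\cE[h]\ge\Delta\tilde h\ge\Delta\Theta(h)=-\Theta'(h)A(h)\cE[h]+\frac{m^2}4\tau\sqrt h\,(1+\cE[h]).$$
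Because $A$ is Lipschitz and $A(h)\le Lh$, we have $|\Theta'(h)A(h)-A(\tilde h)|\le K\tau\sqrt h$ at $p$, where $K$ depends only on $L$ and $m$. Hence $m^2(1-\eps_0)\le4K\eps_0$, which is false for small $\eps_0$.
\end{proof}

\subsection{Moving planes}

\begin{theorem}\label{th:mp}
Let $u$ solve \eqref{oep} and satisfy \eqref{A}. Let $\gamma$ be a geodesic such that $\partial_\infty\Omega^c\subset\partial_\infty P(0)$. Then $\Omega$ and $u$ are invariant under $\cR_t$ for some $t\in\R$.
\end{theorem}

\begin{proof}
By (P2), it suffices to treat $\Omega$. Assume that no $\cR_t$ preserves it. For $t<0$, the set $\Omega^c\cap\overline{P^-(t)}$ is compact and $\partial_\infty P^-(t)\subset\cO$. Put
$$W_t=\cR_t(\Omega)\cap P^-(t),\qquad t^*=\sup\{T\le0:\ W_t\subset\Omega\text{ for all }t\le T\}.$$
The inclusion holds for very negative $t$. It also holds for $t=t^*$, because $\Omega^c$ is closed.

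Suppose that $t^*<0$. We first check that $P(t^*)$ has a contact point. Take $t_j\downarrow t^*$ and $p_j\in\Omega^c\cap W_{t_j}$ converging to some $p$. If $p\notin P(t^*)$, then $p\in\Sigma\cap\cR_{t^*}(\Sigma)$. If $p\in P(t^*)$, then $p\in\Sigma$, and the mean value theorem between $p_j$ and $\cR_{t_j}(p_j)$ gives $\langle\nu(p),e\rangle\le0$, where $e$ is the normal to $P(t^*)$ pointing out of $P^-(t^*)$. A strict inequality would contradict $W_{t^*}\subset\Omega$. So $p$ is a contact point in both cases.

Let $w_t=u-u\circ\cR_t$ and $D_t=\{p\in P^-(t):w_t(p)<0\}\subset W_t$.

\begin{fact}
$D_t=\emptyset$ for all $t\le t^*$.
\end{fact}

For very negative $t$ this follows from Lemma~\ref{lem:mp} with $F=\{\gamma(-\infty)\}$. The condition is closed in $t$. Assume that it holds at some $\bar t<t^*$. By the strong maximum principle and (P4), $w_{\bar t}>0$ in $W_{\bar t}$, and hence in $\Omega\cap P^-(\bar t)$. By Hopf's lemma, the derivative of $u$ normal to $P(\bar t)$, in the direction of $P^-(\bar t)$, is positive on $\Omega\cap P(\bar t)$.

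Consequently, as $t\downarrow\bar t$, the sets $D_t$ can accumulate in $\overline{\h^n}$ only on
$$F=\partial_\infty P^-(\bar t)\qquad\text{and}\qquad F'=\Sigma\cap\overline{P^-(\bar t)}.$$
These compact sets are disjoint. Choose disjoint open neighbourhoods of them, the first as in Lemma~\ref{lem:mp}, the second bounded and of small volume. For $t>\bar t$ close to $\bar t$, each component of $D_t$ lies in one of the two, and $w_t=0$ on its boundary. Lemma~\ref{lem:mp} excludes the first case and (P1) excludes the second. This proves the fact.

By (P3), $w_{t^*}$ now vanishes on a component of $W_{t^*}$, and (P4) contradicts our assumption. So $t^*=0$, that is, $\cR_0(\Omega)\cap P^-(0)\subset\Omega$. Reversing $\gamma$ gives the same inclusion on the other side. Hence $\cR_0(\Omega)=\Omega$, which is again a contradiction.
\end{proof}

\subsection{Applications}

\begin{theorem}\label{th:ext}
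Let $u$ solve \eqref{oep} and satisfy \eqref{A}. If $\Omega^c$ is compact, it is a ball. If $\partial_\infty\Omega^c$ is a single point, $\Omega^c$ is a horoball.
\end{theorem}

\begin{proof}
In the first case, let $o$ be the centre of the smallest ball containing $\Omega^c$. Every hyperplane of symmetry contains $o$. Applying Theorem~\ref{th:mp} to the geodesics through $o$, we see that all hyperplanes through $o$ are hyperplanes of symmetry.

In the second case, let $\xi$ be the ideal point and choose any $P(0)$ with $\xi\in\partial_\infty P(0)$. Since $\cR_t$ fixes $\xi$ only for $t=0$, the domain is symmetric with respect to $P(0)$.

So $\Omega$ is a union of spheres centred at $o$, or of horospheres centred at $\xi$. It is connected, and the result follows.
\end{proof}

\section{Invariance of domains asymptotic to a hemisphere}\label{sec:inv}

Let $P$ be a hyperplane, and let $B$ be a component of $\partial_\infty\h^n\setminus\partial_\infty P$.

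\begin{theorem}\label{th:hemi}
Let $u$ solve \eqref{oep} and satisfy \eqref{A}. If $\partial_\infty\Sigma=\partial_\infty P$ and $\partial_\infty\Omega=\overline B$, then $\Sigma$ is an equidistant hypersurface of $P$.
\end{theorem}

\begin{proof}
Here $\cO=B$. Let $\mathcal T_t$ be the translations along a geodesic orthogonal to $P$, towards its endpoint $\xi\in B$. Let $\sigma$ be any isometry that preserves $B$. For $t>0$ put $\sigma_t=\mathcal T_t\circ\sigma$ and $u_t=u\circ\sigma_t^{-1}$, and note that $\sigma_t(\overline B)\subset B$.

\begin{fact}
$u_t\le u$ in $\h^n$ for all $t>0$.
\end{fact}

For large $t$, the set $\{u_t>u\}\subset\sigma_t(\Omega)$ lies in the neighbourhood of $\xi$ given by Lemma~\ref{lem:mp}, so it is empty. The inequality is a closed condition on $t$, and we show that it is open.

Assume it holds at $\bar t>0$. We cannot have $u_{\bar t}=u$ in $\sigma_{\bar t}(\Omega)$, since $\sigma_{\bar t}(\Sigma)\not\subset\Sigma$. So $u_{\bar t}<u$ in $\sigma_{\bar t}(\Omega)$. Both functions have the same Neumann data, so Hopf's lemma gives $\sigma_{\bar t}(\Sigma)\cap\Sigma=\emptyset$. Thus $u_{\bar t}<u$ on $\sigma_{\bar t}(\overline\Omega)$, and the compact set $\sigma_{\bar t}(\overline\Omega\cup\overline B)$ lies in the open set $\Omega\cup B$. As $t\to\bar t$, the sets $\{u_t>u\}$ can therefore accumulate only on $\sigma_{\bar t}(\overline B)$. By Lemma~\ref{lem:mp} they are empty for $t$ near $\bar t$. This proves the fact.

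Letting $t\to0$ gives $u\circ\sigma^{-1}\le u$. The same holds for $\sigma^{-1}$, so $u\circ\sigma=u$. Hence $\Omega$ is a connected union of equidistant hypersurfaces of $P$. As $\partial_\infty\Omega=\overline B$, it is bounded by one of them.
\end{proof}

\section{Behaviour of solutions at infinity}\label{sec:lim}

\subsection{Fences}

For $\lambda\ge0$, let
$$\mu_0=\mu_0(\lambda)=\frac m2-\sqrt{\Big(\frac{m^2}4-\lambda\Big)^+}.$$
All solutions of $Y''+mY'+\lambda Y=0$ are $O(e^{-\mu r})$ for every $\mu<\mu_0$. The following notion expresses that a zero of the nonlinearity can be approached from one side, in a way that survives small perturbations.

\begin{defn}
Let $\phi$ be Lipschitz and positive to the right of $0$, with $\phi(t)/t\to\lambda\in[0,m^2/4]$ as $t\to0^+$. A \textbf{fence} for $\phi$ is a $C^1$ function $\Pi$, on an interval $(0,\delta_0]$ where $\phi>0$, such that
$$0<\Pi(t)\le\kappa t,\qquad \Pi\Pi'-m\Pi+\phi\le-ct^{1+\eps}$$
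for some constants $c,\kappa>0$ and $\eps\ge0$ with $\kappa(1+\eps)\le\mu_0+\frac14$.
\end{defn}

If $\lambda<m^2/4$, then $\Pi=\kappa t$ is a fence for $\kappa$ slightly larger than $\mu_0$. If $\lambda=m^2/4$, a fence exists as soon as some $C^1$ function $\Pi_0$ satisfies, as $t\to0^+$,
\begin{equation}\label{crit}
\Pi_0/t\to m/2,\qquad \Pi_0'\to m/2,\qquad \Pi_0\Pi_0'-m\Pi_0+\phi\le Kt^{1+\beta}\quad\text{with }\beta>0 .
\end{equation}
Indeed, for small $\eps\in(0,\beta)$, the function $\Pi=\Pi_0-t^{1+\eps}$ satisfies $\Pi\Pi'-m\Pi+\phi\le(-\eps m/2+o(1))t^{1+\eps}$.

\begin{lemma}\label{lem:fence}
Let $\Pi$ be a fence on $(0,\delta_0]$, let $r_1\ge0$, and let $a_0>0$ and $a_1$ satisfy $a_0+a_1^+<\delta_0$ and $a_1>-\Pi(a_0)$. There is $\eta>0$ with the following property. Let $W\in C^2([r_1,R))$ satisfy $|W(r_1)-a_0|+|W'(r_1)-a_1|\le\eta$ and, for some function $b\ge m$,
$$|W''+b(r)W'+\phi(W)|\le\eta e^{-(\mu_0+1/4)r}\quad\text{whenever $r>r_1$ and $0<W\le\delta_0$.}$$
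Then $0<W<\delta_0$ and $W'>-\Pi(W)$ on $[r_1,R)$.
\end{lemma}

\begin{proof}
Take $\eta$ small and consider the first point where the conclusion fails. Up to that point $W'\ge-\kappa W$, so $W\ge\frac{a_0}2e^{-\kappa r}$. Where $W'>0$ we have $W''\le-W'+\eta e^{-r/4}$, so $W\le W(r_1)+W'(r_1)^++4\eta<\delta_0$. Hence $W'=-\Pi(W)$ at that point. But then
$$(W'+\Pi(W))'\ge cW^{1+\eps}-\eta e^{-(\mu_0+1/4)r}>0$$
there, which is impossible at a first zero.
\end{proof}

We will also use the usual energy argument. Along a bounded solution of $W''+bW'+\phi(W)=0$ with $m\le b\le K$, the quantity $\frac12W'^2+\int^W\phi$ decreases. So $W'\in L^2$, and hence $W'\to0$ and $\phi(W)\to0$. In particular, such a solution tends to $0$ if it is trapped as in Lemma~\ref{lem:fence}.

\subsection{The limit of a solution}

When \eqref{S} holds with $C>0$, we consider the hypothesis
\begin{equation}\tag{T$'$}\label{Tp}
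\liminf_{t\to0^+}\frac{f(t)}t>\frac{m^2}4,\qquad\text{or}\qquad \lim_{t\to0^+}\frac{f(t)}t=\frac{m^2}4\text{ and $f$ has no fence.}
\end{equation}

\begin{lemma}\label{lem:hair}
Assume \eqref{S} with $C>0$, and \eqref{Tp}. Let $u$ be a bounded solution of $\Delta u+f(u)=0$ near an ideal point $\xi$, with $0<u\le C$. Then $C<\infty$ and $u\to C$ at $\xi$.
\end{lemma}

\begin{proof}
It suffices to show that $u\ge c$ near $\xi$. Indeed, if $p_j\to\xi$, we can recentre $u$ at $p_j$ by isometries and extract a limit. This limit is a bounded entire solution with values in $[c,C]$, and it equals $C$ by Lemma~\ref{lem:OY}.

Put $a(\ell)=e^\ell f(e^{-\ell})$ and fix $\kappa\in(0,m/8)$.

\begin{fact}
For every large $\ell_1$ there is a $C^1$ function $z:\R\to[\kappa,2m]$ such that $z=\kappa$ on $(-\infty,\ell_1]$, $z\to2m$ at $+\infty$, $z'\le z/2$, and
$$z^2-zz'-mz+a(\ell)\ge e^{-\ell/m}\quad\text{for }\ell\ge\ell_1 .$$
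\end{fact}

To see this, solve for $\ell\ge\ell_1$, with $z(\ell_1)=\kappa$,
$$zz'=\min\Big\{\min\{\ell-\ell_1,1\}\,\frac{z^2(2m-z)}{4m},\ \ z^2-mz+a(\ell)-e^{-\ell/m}\Big\}.$$
The second entry is at least $(z-m/2)^2-o(1)$ as $\ell\to\infty$. So $z'(\ell_1)=0$ and $z$ stays in $[\kappa,2m)$. For large $\ell$, $z'$ has a positive lower bound while $z$ is away from $m/2$ and $2m$. Hence $z$ tends to one of these two values.

The limit $m/2$ is impossible if $\liminf a>m^2/4$, since then $z'\ge c$ eventually. If $a\to m^2/4$ and $z\to m/2$, the minimum is eventually the second entry, and $z'\to0$. Then $\Pi_0(t)=tz(-\log t)$ solves $\Pi_0\Pi_0'-m\Pi_0+f=t^{1+1/m}$ and satisfies \eqref{crit}, so $f$ has a fence. This contradicts \eqref{Tp} and proves the fact.

Now take $\xi=0$ in the halfspace model, with $u$ defined in $Q_4$. Since $u$ is superharmonic, \eqref{conj} and Lemma~\ref{lem:box} give $u\ge cy^m$ in $Q_1$. So the function $\ell=-\log u$ satisfies
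\begin{equation}\label{eq:l}
\Delta\ell=|\nabla\ell|^2+a(\ell),\qquad y\le Ke^{-\ell/m}\quad\text{in }Q_1 .
\end{equation}
The function $\varphi(x)=-4\log(1-|x|^2)$ satisfies $\Delta_0\varphi-\frac12|D\varphi|^2\le K_0$ in the unit ball. Choose $y_0\le1$ with $K_0y_0^2\le m^2/16$. Then choose $\ell_0\ge0$ such that $a\ge m^2/5$ on $[\ell_0,\infty)$ and $\ell(x,y_0)\le\ell_0$ for $|x|\le1$. These choices do not depend on $\kappa$ or $\ell_1$. Put
$$\psi=-\log y+\frac{\varphi(x)}\kappa,\qquad \Xi(t)=\int_0^t\frac{ds}{z(s)} .$$
By \eqref{eq:l} and because $z\to2m$, the function $\Xi(\ell)-\psi$ tends to $-\infty$ as $y\to0$ or $|x|\to1$. So it has a maximum in $\{|x|<1,\ 0<y\le y_0\}$.

Suppose that $\ell>\ell_0$ at the maximum point. The point is then interior, so $\nabla\ell=z\nabla\psi$ and $(z^2-zz')|\nabla\psi|^2+a\le z\Delta\psi$. We have $|\nabla\psi|^2=1+y^2|D\varphi|^2/\kappa^2$ and $\Delta\psi=m+y^2\Delta_0\varphi/\kappa$. Using $z'\le z/2$ and $z\ge\kappa$, we get
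$$z^2-zz'-mz+a\le\frac{y^2z}\kappa\Big(\Delta_0\varphi-\frac12|D\varphi|^2\Big)\le\frac{K_0y^2z}\kappa .$$
If $\ell\le\ell_1$, this gives $m^2/5-m^2/8\le m^2/16$, which is false. If $\ell\ge\ell_1$, it gives $e^{-\ell/m}\le K\kappa^{-1}e^{-2\ell/m}$, which is false for large $\ell_1$.

So $\ell\le\ell_0$ at the maximum point. As $\psi\ge0$, we obtain $\Xi(\ell)\le\Xi(\ell_0)+\psi$ everywhere in the region. Letting $\ell_1\to\infty$ gives $\ell\le\ell_0-\kappa\log y+\varphi$. Letting $\kappa\to0$ gives $u\ge e^{-\ell_0}(1-|x|^2)^4$.
\end{proof}

\begin{remark}\label{rk:T}
Let $f\in C^1$ satisfy \eqref{S} with $C>0$. Then \eqref{T} and \eqref{Tp} are equivalent, and $f$ has a fence when they fail.

Indeed, if \eqref{Tp} fails, then $f(0)=0$, $f'(0)\le m^2/4$ and $f$ has a fence. Lemma~\ref{lem:fence} with $b=m$ then gives a solution that contradicts \eqref{T}. Conversely, if $Y$ contradicts \eqref{T}, then Lemma~\ref{lem:hair} applied to $Y(-\log y)$ shows that \eqref{Tp} fails. Finally, if $f(t)=m^2t/4+O(t^{1+\beta})$, then \eqref{crit} holds with $\Pi_0=mt/2$. This justifies the description of \eqref{T} in the introduction.
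\end{remark}

\begin{theorem}\label{th:lim}
Assume \eqref{S}, and assume \eqref{Tp} if $C>0$. Then every solution of \eqref{oep} satisfies \eqref{A}, and every bounded positive entire solution is constant.
\end{theorem}

\begin{proof}
In both cases $u\le C$ by Lemma~\ref{lem:OY}. In particular there are no solutions if $C=0$. If $C>0$, Lemma~\ref{lem:hair} gives \eqref{A}. It also shows that an entire solution tends to $C$ at every ideal point. Its infimum is then positive, and so equals $C$ by Lemma~\ref{lem:OY}.
\end{proof}

\section{Non-round exterior domains}\label{sec:flex}

In this section $f\in C^k([0,\infty))$ for an integer $k\ge n/2$, and we extend $f$ to a $C^k$ function on $\R$. Until Theorem~\ref{th:n}, we assume that $f$ does not satisfy both \eqref{S} and \eqref{T}. We use polar coordinates $(r,\omega)\in(0,\infty)\times\s^m$ about a point $o$, in which
$$\Delta=\partial_r^2+m\coth r\,\partial_r+\sinh^{-2}r\,\Delta_\omega .$$

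\subsection{A radial solution}

\begin{lemma}\label{lem:rad}
There is a non-constant bounded positive entire solution. There are also $\rho>0$ and a solution $U$ of
\begin{equation}\label{ode}
U''+m\coth r\,U'+f(U)=0\quad\text{on }[\rho,\infty)
\end{equation}
such that $U(\rho)=0<U'(\rho)$, $U>0$ on $(\rho,\infty)$, and $U$ has a finite limit $\theta$ with $\lambda:=f'(\theta)\ge0$. Moreover, one of the following holds.
\begin{itemize}
\item[(i)] $\theta>0$ and $\lambda>0$.
\item[(ii)] For each $\delta>0$ and each large $r_1$ there is $\eta>0$ with the following property. If $W\in C^2([r_1,R))$ satisfies $|W-U|+|W'-U'|\le\eta$ at $r_1$, and
$$|W''+m\coth r\,W'+f(W)|\le\eta e^{-(\mu_0(\lambda)+1/4)r},$$
then $W>0$ and $|W-U|\le\delta/2$ on $[r_1,R)$.
\end{itemize}
\end{lemma}

\begin{proof}
We claim that one of three cases occurs:
\begin{itemize}
\item[(I)] $f(\theta)=0<f'(\theta)$ for some $\theta>0$;
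\item[(II)] $f$ vanishes on an open interval $J\subset(0,\infty)$;
\item[(III)] $\phi(t)=\pm f(\theta\pm t)$ has a fence on $(0,\delta_0]$, for some $\theta\ge0$ and some choice of sign, with $\delta_0<\theta$ for the minus sign.
\end{itemize}
If \eqref{S} holds, then (III) holds with $\theta=0$ by Remark~\ref{rk:T}. Suppose that \eqref{S} and (II) both fail. Then some $\theta\in(0,\infty)$ is the left endpoint of a component of $\{f>0\}$ or the right endpoint of a component of $\{f<0\}$. This gives (I) if $f'(\theta)>0$, and (III) if $f'(\theta)=0$.

Let $U_0$ solve the equation in \eqref{ode} with $U_0(0)=\beta$ and $U_0'(0)=0$. We choose $\beta>0$ so that $U_0$, and every solution whose Cauchy data at $r=1$ are close to those of $U_0$, remains positive and converges to a limit for which (i) or (ii) holds.

In case (I), take $\beta\ne\theta$ close to $\theta$. The decreasing energy $\frac12U'^2+\int_\theta^Uf$ confines these solutions near $\theta$, and they converge to $\theta$. So (i) holds.

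In case (II), take $\beta\in J$, so that $U_0\equiv\beta$. As long as a function $W$ as in (ii) stays in $J$, its total variation is at most $|W'(r_1)|+4\eta$. This gives both convergence to some $\theta\in J$ and (ii).

In case (III), take $\beta=\theta\pm\delta_0/2$. Lemma~\ref{lem:fence} with $r_1=0$ traps the function $\pm(U_0-\theta)$, which is decreasing because $\phi>0$. With $r_1=1$, the lemma traps the nearby solutions too. They tend to $\theta$ and their derivatives tend to $0$. Then (ii) follows from the same lemma for large $r_1$, with the fence restricted to $(0,\min\{\delta_0,\delta/2\}]$.

The required entire solution is $U_0$ in cases (I) and (III). In case (II) it is any non-constant bounded harmonic function with values in $J$.

It remains to insert a small hole in $U_0$. For this step, truncate $f$ outside $[0,2\sup U_0]$ so that it is Lipschitz and $|f|\le M$. Let $G(r)=\int_r^\infty\sinh^{-m}$, and let $U_\rho$ be the solution given by
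$$U_\rho(r)=\beta\Big(1-\frac{G(r)}{G(\rho)}\Big)-\int_\rho^r\!\!\int_\rho^s\Big(\frac{\sinh t}{\sinh s}\Big)^mf(U_\rho(t))\,dt\,ds .$$
Then $U_\rho(\rho)=0<U_\rho'(\rho)$. As $\rho\to0$ we have $G(\rho)\to\infty$, and the double integrals are uniformly Lipschitz for $r\le1$. Any limit solves the integral equation of $U_0$, so $U_\rho\to U_0$ in $C^1_{loc}((0,1])$.

The first term is concave, so for small $\rho$ it lies between $\beta(r-\rho)/2$ and $\beta$ on $[\rho,1]$. The second is at most $M(r-\rho)^2/2$ in absolute value. Hence $0<U_\rho<2\beta$ on $(\rho,r_0]$, with $r_0$ independent of $\rho$. So for small $\rho$ the function $U_\rho$ is positive on $(\rho,1]$ and is not affected by the truncation. Its continuation by \eqref{ode} is the required $U$.
\end{proof}

\subsection{The linearized problem}

Fix $\mu\in(\mu_0(\lambda)-\frac14,\mu_0(\lambda))$, with $\mu>0$ if $\lambda>0$. On $\{r\ge\rho\}$ consider
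$$\mathbf Lw=\Delta w+Vw,\quad V=f'(U),\qquad \mathbf Bw=\Big(\partial_rw-\frac{U''}{U'}w\Big)\Big|_{r=\rho}.$$
Put $\|h\|^2=\int e^{2\mu r}h^2\,dr\,d\omega$ and $\Lambda=(1-\Delta_\omega)^{1/2}$. Let $\mathcal X$ and $\mathcal Y$ be the Hilbert spaces of functions $w$ and of pairs $(h,g)$, all even under $\omega\mapsto-\omega$, with the norms
$$\|w\|_{\mathcal X}^2=\sum_{j=0}^2\big\||\nabla^j\Lambda^kw|\big\|^2,\qquad \|(h,g)\|_{\mathcal Y}^2=\|\Lambda^kh\|^2+\|g\|^2_{H^{k+1/2}(\s^m)} .$$
Since $k\ge(m+1)/2$, the space $H^k(\s^m)$ is an algebra contained in $C^{0,1/4}$, and $H^{k-1}(\s^m)\subset L^{2m}$. The one-dimensional Sobolev inequality gives $\mathcal X\subset C^{1,1/4}_{loc}(\{r\ge\rho\})$ and
\begin{equation}\label{emb}
\|w(r,\cdot)\|_{H^k}+\|\partial_rw(r,\cdot)\|_{H^k}\le Ke^{-\mu r}\|w\|_{\mathcal X}.
\end{equation}
For $r$ in a bounded interval, the traces of $w$ and $\nabla w$ are bounded in $H^{k+1/2}(\s^m)$ by $K\|w\|_{\mathcal X}$.

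With such a weight, the theory of edge operators \cite{Ma} suggests that the problem is surjective and has a large kernel. We check this directly.

\begin{lemma}\label{lem:lin}
The operator $(\mathbf L,\mathbf B):\mathcal X\to\mathcal Y$ has a bounded right inverse $\mathbf G$. Its kernel contains a function $w_0$ that is not constant on $\{r=\rho\}$.
\end{lemma}

\begin{proof}
On a spherical harmonic with eigenvalue $\sigma^2$, $\sigma\ge0$, the problem reads
\begin{equation}\label{mode}
w''+m\coth r\,w'+\Big(V-\frac{\sigma^2}{\sinh^2r}\Big)w=h,\qquad \mathbf Bw=g .
\end{equation}
It suffices to solve it, linearly in $(h,g)$, with $\|w\|\le K(\|h\|+|g|)$ and $K$ independent of $\sigma$. Indeed, the resulting operator commutes with $\Lambda$, and it satisfies the corresponding bound by Plancherel's formula. The first and second derivatives are then bounded by summing the local $H^2$ estimates, in the interior and for the Robin condition. This is possible because the weight is comparable to a constant on each unit ball.

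Let $A_0$ be a large constant. If $\sigma\le A_0\sinh(\rho+1)$, put $r_*=\rho$, $w(\rho)=0$ and $w'(\rho)=g$. Otherwise define $r_*>\rho+1$ by $\sigma=A_0\sinh r_*$, and solve \eqref{mode} on $[\rho,r_*]$ with $w'(r_*)=0$. On this interval $\sigma^2/\sinh^2r\ge A_0^2$. If $A_0$ is large, multiplying by $e^{2\mu r}w$, integrating by parts and using the trace inequality on $[\rho,\rho+1]$ gives
$$\int_\rho^{r_*}e^{2\mu r}(w'^2+w^2)\,dr\le K(\|h\|^2+g^2).$$
In particular this boundary value problem is uniquely solvable. In both cases,
$$e^{\mu r_*}\big(|w(r_*)|+|w'(r_*)|\big)\le K(\|h\|+|g|).$$

Continue $w$ beyond $r_*$ by solving the Cauchy problem. The integral of $\sigma^2/\sinh^2r$ over $[r_*,\infty)$ is bounded independently of $\sigma$. Also $\coth r\to1$ and $V\to\lambda$. Fix $\mu'\in(\mu,\mu_0)$. By comparison with $w''+mw'+\lambda w=0$ and Gronwall's lemma, the fundamental matrix of \eqref{mode} from $s$ to $r$ has norm at most $Ke^{-\mu'(r-s)}$ for $r\ge s\ge r_*$, uniformly in $\sigma$. Duhamel's formula and Young's inequality give the required bound.

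Finally, take a spherical harmonic of degree two, and multiply it by the solution of \eqref{mode} with $h=0$, $g=0$ and $w(\rho)=1$. By the same estimates, the product $w_0$ belongs to $\mathcal X$.
\end{proof}

\subsection{Deformation of the boundary}

\begin{theorem}\label{th:flex}
There is an $f$-extremal domain $\{r>\varrho(\omega)\}$ in $\h^n$, with $\varrho>0$ of class $C^2$, whose boundary is not a sphere.
\end{theorem}

\begin{proof}
\emph{Step 1: reduction to a fixed domain.} We let the unknown function define the boundary, as in the partial hodograph transform \cite{KN} and in \cite{FMW}. Choose $\rho_1>\rho$ with $U'>0$ on $[\rho,\rho_1]$. Let $\chi(r)$ be a smooth cut-off function that equals $1$ near $\rho$ and is supported in $[\rho,\rho_1)$. For small $w\in\mathcal X$, put
$$s=r-\frac{\chi w}{U'},\qquad \Psi(r,\omega)=(s(r,\omega),\omega),\qquad u\circ\Psi=U+(1-\chi)w .$$
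Then $\Psi$ is a diffeomorphism of $\{r\ge\rho\}$ onto $\{r\ge\varrho(\omega)\}$, where $\varrho=s(\rho,\cdot)$, and $u$ vanishes on the boundary. To first order in $w$ we have $u=U+w$. The chain rule therefore gives
$$(\Delta u+f(u))\circ\Psi=\mathbf Lw+\mathcal Q(w)+\mathcal N((1-\chi)w),\qquad \mathcal N(z)=f(U+z)-f(U)-Vz .$$
Here $\mathcal Q(w)=a_1(r,\omega,w,\nabla w)\cdot\nabla^2w+a_2(r,\omega,w,\nabla w)$ is supported in $\{r\le\rho_1\}$. The coefficients $a_j$ are smooth in $(\omega,w,\nabla w)$, with derivatives continuous in $r$, and $a_j$ vanishes to order $j$ at $(w,\nabla w)=0$.

The condition $|\nabla u|=U'(\rho)$ on the boundary reads $\partial_rs=(1+|\nabla_\omega s|^2/\sinh^2s)^{1/2}$ at $r=\rho$. It has the form $\mathbf Bw+\mathcal Q_0(w)=0$, where $\mathcal Q_0$ is a smooth function of $(w,\nabla_\omega w)$ that vanishes to second order. By the trace bounds and the algebra property,
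\begin{equation}\label{quad}
\|(\mathcal Q(w),\mathcal Q_0(w))\|_{\mathcal Y}\le K\|w\|_{\mathcal X}^2\quad\text{for small }w .
\end{equation}

\emph{Step 2: a truncated problem.} Functions in $\mathcal X$ may be unbounded when $\mu<0$, so we truncate $\mathcal N$. Let $\zeta:[0,\infty)\to[0,1]$ be continuous, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. For $\delta>0$ put $\zeta_w(r)=\zeta(\|w(r,\cdot)\|_\infty/\delta)$.

If $z\in H^k(\s^m)$ and $\|z\|_\infty\le2\delta$, then
\begin{equation}\label{nem}
\|\mathcal N(z)\|_{H^k}\le o(1)\|z\|_{H^k}\quad\text{as $\delta\to0$, uniformly in $r$.}
\end{equation}
Indeed $|\mathcal N(z)|\le o(1)|z|$. A derivative of $\mathcal N(z)$ of order $j\le k$ consists of $(f'(U+z)-f'(U))\partial^jz$ and of products of at least two derivatives of $z$ with bounded coefficients. By the Gagliardo--Nirenberg inequality, these products are bounded in $L^2$ by $K\|z\|_\infty\|z\|_{H^k}$.

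Normalize $\|w_0\|_{\mathcal X}=1$. Fix $\tau\in(0,1)$ so small that no function within distance $\tau$ of $w_0$ is constant on $\{r=\rho\}$. By \eqref{quad} and \eqref{nem}, we can fix $\delta$ so that, for all small $\eps>0$, the map
$$w\longmapsto\eps w_0-\mathbf G\big(\mathcal Q(w)+\zeta_w\mathcal N((1-\chi)w),\ \mathcal Q_0(w)\big)$$
sends the ball $\{\|w-\eps w_0\|_{\mathcal X}\le\tau\eps\}$ into itself.

This map is weakly continuous on the ball. Indeed, weak convergence in $\mathcal X$ implies convergence in $C^1_{loc}$, and $\mathcal Q$ is affine in $\nabla^2w$. So the nonlinear terms, which are bounded in $\mathcal Y$, converge as distributions. The Schauder--Tychonoff theorem gives a fixed point $w$, and $\|w\|_{\mathcal X}\le2\eps$.

\emph{Step 3: removal of the truncation.}

\begin{fact}
If $\eps$ is small, then $|w|\le\delta$ and $u\circ\Psi>0$ for all $r>\rho$.
\end{fact}

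On any fixed bounded interval of $r$ this follows from \eqref{emb}, since $u\circ\Psi=U$ near $\rho$. In case (i) of Lemma~\ref{lem:rad} it follows everywhere, because $\mu>0$ and $\theta>0$.

Consider case (ii). For $r>\rho_1$ we have $\Delta w+Vw+\zeta_w\mathcal N(w)=0$. Let $Z$ be one of the standard rotation fields about $o$. As $\zeta_w$ depends only on $r$,
$$\Delta(Zw)+\big(V+\zeta_w\,(f'(U+w)-V)\big)Zw=0,$$
and the coefficient is bounded independently of $\eps$. At a point $p$ with $r\ge\rho_1+1$, interior estimates, \eqref{emb} and the embedding $H^{k-1}\subset L^{2m}$ give
$$|\nabla(Zw)|(p)\le K\|Zw\|_{L^{2m}(B_1(p))}\le K\eps\,e^{r/2}e^{-\mu r}.$$
The factor $e^{r/2}$ comes from the volume element $\sinh^mr$. Now $\Delta_\omega$ is the sum of the squares of the rotation fields, and $|Z|\le\sinh r$. Hence
\begin{equation}\label{tang}
\frac{|\Delta_\omega w|}{\sinh^2r}\le K\eps\,e^{-(\mu+1/2)r}\le K\eps\,e^{-(\mu_0+1/4)r}.
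\end{equation}

Take $r_1\ge\rho_1+1$ and $\eta$ as in (ii). Let $[r_1,R)$ be the maximal interval on which $\|w(r,\cdot)\|_\infty<\delta$. There $\zeta_w=1$, so $u=U+w$ solves the original equation. By \eqref{emb} and \eqref{tang}, each function $W=u(\cdot,\omega)$ satisfies the hypotheses of (ii) if $\eps$ is small. So $u>0$ and $|w|\le\delta/2$ for $r\in[r_1,R)$. This forces $R=\infty$ and proves the fact.

\emph{Step 4: conclusion.} We now have $\zeta_w\equiv1$. So $u$ is a bounded positive solution of \eqref{oep} with $\alpha=-U'(\rho)$. It is $C^2$ in the interior and $C^{1,1/4}$ up to the boundary.

Let $F(t)=\int_0^tf$. Near $r=\rho$, the equation and the Neumann condition are the Euler--Lagrange equation and the natural boundary condition, for the function $s$, of
$$\int\Big[\frac{U'^2}{2\,\partial_rs}\Big(1+\frac{|\nabla_\omega s|^2}{\sinh^2s}\Big)+\Big(\frac{\alpha^2}2-F(U)\Big)\partial_rs\Big]\sinh^ms\,dr\,d\omega .$$
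The integrand is invariant under rotations and has a positive definite Hessian in $\nabla s$. So the difference quotients of $s$ under rotations are bounded solutions of linear elliptic conormal problems with uniformly $C^{0,1/4}$ coefficients. Schauder estimates give $\nabla_\omega s\in C^{1,1/4}$, and then the equation gives $s\in C^{2,1/4}$ near $r=\rho$. Thus $\varrho\in C^2$, and $u$ is $C^2$ up to the boundary.

Finally, $\varrho$ is even, so the boundary is symmetric about $o$. If it were a sphere, its centre would be $o$. But $\varrho$ is not constant, by the choice of $\tau$.
\end{proof}

\begin{theorem}\label{th:n}
Let $n\ge2$ and $f\in C^k([0,\infty))$, where $k\ge n/2$ is an integer. The following are equivalent.
\begin{itemize}
\item[(a)] Every $f$-extremal domain of $\h^n$ with compact boundary is a ball or the exterior of a ball.
\item[(b)] Every bounded positive entire solution is constant.
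\item[(c)] $f$ satisfies \eqref{S} and \eqref{T}.
\end{itemize}
\end{theorem}

\begin{proof}
If (c) holds, Remark~\ref{rk:T} and Theorem~\ref{th:lim} give (b) and \eqref{A}. A domain with compact boundary is bounded or has compact complement, so (a) follows from (P3) and Theorem~\ref{th:ext}. If (c) fails, then (b) fails by Lemma~\ref{lem:rad} and (a) fails by Theorem~\ref{th:flex}.
\end{proof}

\section{The BCN conjecture in $\h^2$}\label{sec:2}

Let $\Omega\subset\h^2$ be $f$-extremal, with $\h^2\setminus\overline\Omega$ connected. Each component of $\Sigma$ separates the plane, so $\Sigma$ is connected. When $\Sigma$ is not compact we need two lemmas, which are Lemmas 5.1 and 5.3 of \cite{EFM}. The first one goes back to \cite{RRS1}. We include proofs, to make clear that they use neither monotonicity of $f$ nor a limit of $u$.

\begin{lemma}\label{lem:ray}
If $\Sigma$ is not compact, the open inward normal ray at any $p\in\Sigma$ lies in $\Omega$.
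\end{lemma}

\begin{proof}
Suppose that the ray meets $\Sigma$ again, first at $p'$. The segment $[p,p']$ and the arc of $\Sigma$ between $p$ and $p'$ enclose a bounded region. This region misses the two unbounded arcs that form the rest of $\Sigma$, so it lies in $\Omega$. Let $P(0)$ be the geodesic through $p$ and $p'$. For one of its sides $P^-(0)$, the set $\Omega\cap P^-(0)$ then has a bounded component $\Omega'$ adjacent to the segment.

Reflect the caps $\Omega'\cap P^-(t)$, and let $t^*\le0$ be the last time up to which their images stay in $\Omega$. At time $t^*$ there is a contact point on the boundary of the reflected cap; if $t^*=0$, it is $p$. Since the caps are bounded, the continuity argument of Theorem~\ref{th:mp} needs only (P1). Together with (P3), it shows that $u=u\circ\cR_t$ on a component of a cap, for some $t\le t^*$. By (P4), $\Omega$ is bounded, which is a contradiction.
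\end{proof}

\begin{lemma}\label{lem:ends}
If $\Sigma$ is not compact, each of its two ends converges to an ideal point.
\end{lemma}

\begin{proof}
Otherwise an end sweeps some ideal arc infinitely often. In a suitable halfplane model, $\Sigma$ then contains arcs $\Sigma_j\subset\{|x|\le1\}$ that join $\{x=-1\}$ to $\{x=1\}$, with $\max_{\Sigma_j}y\to0$. So some point of $\Omega$ with $|x|<1/4$ lies vertically below a point of $\Sigma$ with $y<1/2$. Let $p$ be the first point of $\Sigma$ above it.

The inward normal at $p$ has a non-positive vertical component. So the normal ray descends to $\{y=0\}$ inside $\{|x|<1\}$. It meets $\Sigma_j$ for large $j$, which contradicts Lemma~\ref{lem:ray}.
\end{proof}

\begin{theorem}\label{th:lip}
Let $f$ be locally Lipschitz, and let $\Omega\subset\h^2$ be such that $\h^2\setminus\overline\Omega$ is connected. Suppose that \eqref{oep} has a solution $u$ that satisfies \eqref{A}. Then $\partial\Omega$ is a circle, a horocycle or an equidistant curve, and every isometry that preserves $\Omega$ preserves $u$.

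In particular, the BCN conjecture in $\h^2$ is true for every locally Lipschitz $f$ that satisfies \eqref{S} and $\liminf_{t\to0^+}f(t)/t>1/4$.
\end{theorem}

\begin{proof}
If $\Sigma$ is compact, it is a circle by (P3) or by Theorem~\ref{th:ext}. Otherwise we use Lemma~\ref{lem:ends}.

Suppose that both ends converge to the same point $\xi$. The connected set $\partial_\infty\h^2\setminus\{\xi\}$ is either contained in $\cO$ or disjoint from $\partial_\infty\Omega$. In the first case $\Sigma$ is a horocycle by Theorem~\ref{th:ext}. In the second, all inward normal rays end at $\xi$ by Lemma~\ref{lem:ray}, so $\Sigma$ is again a horocycle.

If the ends have distinct limits, then $\partial_\infty\Omega$ is one of the two closed arcs between them, and Theorem~\ref{th:hemi} applies. The invariance of $u$ is (P2), and the last assertion follows from Theorem~\ref{th:lim}.
\end{proof}

\begin{remark}
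The hypotheses of \cite[Theorem 5.4]{EFM} imply \eqref{A}. Indeed, let $f$ be non-increasing, let $u\to C$ far from $\Sigma$, and let $\cO\ne\emptyset$. Then $f(C)=0$, so $(u-C)^+$ is bounded and subharmonic in $\h^2$. It tends to $0$ at all ideal points except at most two, so it vanishes. Hence $u\le C$, and $f\ge0$ on $[0,C]$.
\end{remark}

We can now state the complete answer.

\begin{theorem}\label{th:main}
Let $n=2$ and $f\in C^1([0,\infty))$. The following are equivalent.
\begin{itemize}
\item[(a)] The BCN conjecture in $\h^2$ is true for $f$.
\item[(b)] Every bounded positive solution of $\Delta u+f(u)=0$ in $\h^2$ is constant.
\item[(c)] $f$ satisfies \eqref{S} and \eqref{T}.
\end{itemize}
When they fail, the exterior of some closed curve that is not a circle is $f$-extremal.
\end{theorem}

\begin{proof}
Theorem~\ref{th:n} with $k=1$ shows that (b) and (c) are equivalent. If (c) holds, every solution of \eqref{oep} satisfies \eqref{A} by Remark~\ref{rk:T} and Theorem~\ref{th:lim}, and Theorem~\ref{th:lip} gives (a). If (c) fails, the domain of Theorem~\ref{th:flex} has a connected complement and a compact boundary that is not a circle, so (a) fails.
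\end{proof}

\end{document}
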